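\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cM{\mathcal{M}}
\newcommand\cT{\mathcal{T}}
\newcommand\cW{\mathcal{W}}
\newcommand\kn{\mathsf{n}}
\newcommand\km{\mathsf{m}}
\newcommand\one{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Admissible weights and initial traces]{On the admissible weights and the initial traces for Volterra-type heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
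We determine all weights $w(t,x)$ for which the heat equation with a non-local time derivative has maximal regularity in $L_p(w)$, and for each of them we find the exact space of initial data. The kernel is any convex function with weak scaling, so the Caputo derivatives are included. The weights are characterized by a Muckenhoupt condition with time lag together with a one-dimensional two-weight inequality which records the memory. The second condition is redundant exactly in space dimensions one and two. In higher dimensions the parabolic $A_p$ condition is not sufficient, and admissibility is not an open condition in $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main results}

The subject of this article is the initial value problem
\begin{equation}\label{eq}
\partial_t^\kappa u=\Delta u+f\quad\text{in }\bR^{1+d}_+:=\bR_+\times\bR^d,\qquad u(0)=u_0,
\end{equation}
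where
$$
\partial_t^\kappa u(t):=\partial_t\int_0^t\kappa(t-\tau)\big(u(\tau)-u_0\big)\dd\tau .
$$
Throughout, $\kappa:\bR_+\to\bR_+$ is convex and of class $\mathcal I_o(-1,0)$. The latter means that for some $\varepsilon>0$,
\begin{equation}\label{scal}
\lambda^{-1+\varepsilon}\lesssim\kappa(\lambda t)/\kappa(t)\lesssim\lambda^{-\varepsilon},\qquad t>0,\ \lambda\ge1 .
\end{equation}
The choice $\kappa(t)=t^{-\alpha}/\Gamma(1-\alpha)$ gives the Caputo derivative of order $\alpha\in(0,1)$.

A weighted $L_p$-theory for \eqref{eq} aims at a two-sided estimate
\begin{equation}\label{goal}
\|\partial_t^\kappa u\|_{L_p(w)}+\|D^2u\|_{L_p(w)}\simeq\|f\|_{L_p(w)}+[u_0]_{p,w}.
\end{equation}
There are thus two questions: which weights are allowed, and what is the seminorm $[\,\cdot\,]_{p,w}$? Choi, Lee, Seo, and Woo \cite{CLSW} answered the second one for $A_p$ weights of the time variable which satisfy a scaling condition relative to $\kappa$. They treat arbitrary Banach couples and do not need convexity of $\kappa$. Here we answer both questions for \eqref{eq} with no a priori assumption on the weight $w=w(t,x)$.

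We recall what is known. Unweighted maximal regularity goes back to Pr\"uss \cite{Pr}, Zacher \cite{Za}, and Kim, Kim, and Lim \cite{KKL}. Han, Kim, and Park \cite{HKP} and Dong and Kim \cite{DK} obtained estimates with Muckenhoupt weights for the Caputo derivative; see \cite{CR,DR} for recent developments. Chill and Kr\'ol \cite{CK} treated abstract Volterra equations with the one-sided temporal weights of Sawyer \cite{Sa}. Initial traces for power weights were identified by Agresti, Lindemulder, and Veraar \cite{ALV} and by Kim and Woo \cite{KW}. To our knowledge, these works give only sufficient conditions on the weight, and they weight $t$ and $x$ separately.

For the local derivative, weights depending jointly on $(t,x)$ are accessible through Calder\'on--Zygmund theory, and all parabolic $A_p$ weights are allowed; see, \textit{e.g.}, \cite{ST}. Kinnunen and Saari \cite{KS} introduced larger classes with a time lag and showed that these characterize a maximal inequality. Fractional integrals were studied in this setting in \cite{KYYZ}. These results do not cover \eqref{eq}. In higher dimensions its fundamental solution is singular along the whole time axis \cite{EK}, and we shall see that this changes the answer.

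\subsection{Main results}
Put $\phi(\lambda):=\lambda\int_0^\infty e^{-\lambda t}\kappa(t)\dd t$ and
$$
\ell(t):=\phi(1/t)^{-1/2},\qquad \mu(t):=\frac{\kappa(t)}t,\qquad
J(t,x):=\sup_{\lambda>0}\Big(|x|\sqrt{\phi(\lambda)}-\lambda t\Big).
$$
Here $\ell(t)\simeq\kappa(t)^{-1/2}$ is the diffusion length. For the Caputo derivative,
$$
\ell(t)=t^{\alpha/2},\qquad J(t,x)=\Big(1-\frac\alpha2\Big)\Big(\frac\alpha2\Big)^{\frac{\alpha}{2-\alpha}}\Big(\frac{|x|^2}{t^\alpha}\Big)^{\frac1{2-\alpha}} .
$$

Fix $p\in(1,\infty)$. A \emph{weight} is any measurable function $w:\bR^{1+d}_+\to(0,\infty)$, and $\sigma:=w^{1-p'}$. We extend $\sigma$, the data, and the solutions by zero to $t\le0$. The average over a set $E$ is denoted by $\av{\cdot}_E$. Consider the following two conditions.

\begin{enumerate}
\item[(A)] There are $\theta_0\in(0,1)$ and $N$ such that for all $t,h>0$ and $x,y\in\bR^d$,
$$
\av{w}_{Q^+}^{1/p}\av{\sigma}_{Q^-}^{1/p'}\le Ne^{\theta_0J(h,x-y)},
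$$
where $Q^+=(t+h,t+2h)\times B_{\ell(h)}(x)$ and $Q^-=(t-h,t)\times B_{\ell(h)}(y)$.
\item[(B)] The integral operators with kernels
\begin{equation}\label{kerB}
\frac{\mu(t-\tau)}{\kappa(h)}\,\one_{t-\tau\ge h}\,\av{w(t,\cdot)}_B^{1/p}\av{\sigma(\tau,\cdot)}_B^{1/p'}
\end{equation}
are bounded on $L_p(\bR_+)$, uniformly in $h>0$ and in balls $B\subset\bR^d$ of radius $\ell(h)$.
\end{enumerate}

Let $Y$ be the fundamental solution \eqref{Y}, so that $Y*f$ solves \eqref{eq} with $u_0=0$. We call $w$ \emph{$p$-admissible} if
$$
\|D^2(Y*f)\|_{L_p(w)}\le N\|f\|_{L_p(w)}
$$
for all bounded $f$ with compact support. Our first theorem does for \eqref{eq} what the theorem of Hunt, Muckenhoupt, and Wheeden \cite{HMW} does for the Hilbert transform.

\begin{thm}[Characterization of the weights]\label{main}
For any weight $w$, the following are equivalent.
\begin{enumerate}[(i)]
\item $w$ is $p$-admissible.
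\item There are $a>1$ and $N$ such that, for all $\lambda>0$ and all bounded $f$ with compact support, the solution $u=Y^{a,\lambda}*f$ of $\partial_t^\kappa u=a\Delta u-\lambda u+f$, $u(0)=0$, satisfies $\lambda\|u\|_{L_p(w)}\le N\|f\|_{L_p(w)}$.
\item $w$ satisfies {\rm(A)} and {\rm(B)}.
\end{enumerate}
\end{thm}

Condition (B) is due to the memory, and its role depends on the dimension. Let $A_p^\kappa$ be the Muckenhoupt class on $\bR^{1+d}$ defined by the cylinders $(t-h,t+h)\times B_{\ell(h)}(x)$. This is the parabolic $A_p$ class which matches the scaling of \eqref{eq}.

\begin{thm}[The critical dimension]\label{dim}
Every $w\in A_p^\kappa$ satisfies {\rm(A)}. Moreover:
\begin{enumerate}[(i)]
\item If $d\le2$, then a weight is $p$-admissible if and only if it satisfies {\rm(A)}.
\item Let $d\ge3$, $0\le b<d$, and
$$
w_b(t,x):=\Big(1+\frac{\ell((t-1)_+)}{|x|}\Big)^{b}\Big(1+\frac{\ell((1-t)_+)}{|x|}\Big)^{-b(p-1)} .
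$$
Then $w_b\in A_p^\kappa$, but $w_b$ is $p$-admissible if and only if $b\le2$. The weight $w_2$ is not $p_0$-admissible for any $p_0\in(1,p)$.
\end{enumerate}
\end{thm}

Thus for $d\ge3$ two basic properties of Muckenhoupt classes fail. A $p$-admissible weight $w$ need not be $(p-\eta)$-admissible for any $\eta>0$, and $w^{1+\eta}$ need not be $p$-admissible for small $\eta>0$.

We turn to the initial data. Since $w$ depends on $x$, we replace the $K$-functional of \cite{CLSW} by a pointwise quantity. For $u_0\in L_{1,\rm loc}(\bR^d)$ set
$$
\omega(x,r):=\inf_{P\text{ affine}}\ \sup_{0<\rho\le r}\av{|u_0-P|}_{B_\rho(x)},\qquad
[u_0]_{p,w}:=\big\|\kappa(t)\,\omega(x,\ell(t))\big\|_{L_p(w)} .
$$
Related local oscillations appear in \cite{DS}, and in Tyulenev's description \cite{Ty} of the traces of Sobolev spaces with $A_p$ weights.

We write $(u,u_0)\in\cW_{p,w}$ if $u\in L_{1,\rm loc}([0,\infty)\times\bR^d)$, $u_0\in L_{1,\rm loc}(\bR^d)$, $D^2u\in L_p(w)$, and
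\begin{equation}\label{weak}
\int_0^t\kappa(t-\tau)\big(u(\tau,x)-u_0(x)\big)\dd\tau=\int_0^tf_1(\tau,x)\dd\tau\quad\text{a.e.}
\end{equation}
for some $f_1\in L_p(w)$. We then put $\partial_t^\kappa u:=f_1$. Under (A), $\sigma$ is locally integrable on $[0,\infty)\times\bR^d$, and hence so is every element of $L_p(w)$.

\begin{thm}[Trace theorem]\label{trace}
If $w$ is $p$-admissible and $(u,u_0)\in\cW_{p,w}$, then
$$
[u_0]_{p,w}\lesssim\|\partial_t^\kappa u\|_{L_p(w)}+\|D^2u\|_{L_p(w)} .
$$
\end{thm}

\begin{thm}[Extension theorem]\label{ext}
There is a linear map $u_0\mapsto v$, independent of $p$ and $w$, with the following property. If $w$ is $p$-admissible and $[u_0]_{p,w}<\infty$, then $(v,u_0)\in\cW_{p,w}$ and
$$
\|\partial_t^\kappa v\|_{L_p(w)}+\|D^2v\|_{L_p(w)}\lesssim[u_0]_{p,w}.
$$
\end{thm}

\begin{corollary}[The initial value problem]\label{ivp}
Let $w$ be $p$-admissible, $f\in L_p(w)$, and $u_0\in L_{1,\rm loc}(\bR^d)$. Then \eqref{eq} has a solution with $(u,u_0)\in\cW_{p,w}$ if and only if $[u_0]_{p,w}<\infty$. The solution is unique and satisfies \eqref{goal}.
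\end{corollary}

The constants in the last three statements depend only on $d$, $p$, $\kappa$, and the constants in (A) and (B).

\begin{rem}
Products $w_1(t)w_2(x)$ of $A_p$ weights belong to $A_p^\kappa$, and they satisfy (B) by the maximal theorem in $L_p(w_1)$. Both conditions survive multiplication of $w$ by any positive decreasing function of $t$. Hence admissible weights need not be doubling, nor integrable near $t=0$. For the Caputo derivative and $w=t^\gamma$ with $0<1+\gamma<p\alpha$, the seminorm $[\,\cdot\,]_{p,w}$ is that of $\dot B_{p,p}^{2-2(1+\gamma)/(p\alpha)}$, in agreement with \cite{ALV,CLSW,KW}.
\end{rem}

The main step of the proof is Lemma \ref{tube}, which turns the single-scale condition (B) into a maximal inequality. By Theorem \ref{dim}-$(ii)$, this has to be done without any self-improvement of (B).

\section*{Notations}

$\bullet$ $\bR_+=(0,\infty)$, $p'=p/(p-1)$, $\ell(0)=0$, and $D$ denotes derivatives in $x$.

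$\bullet$ $\|f\|_{p,w}=\|f\|_{L_p(w)}=(\int|f|^pw\dd t\dd x)^{1/p}$ and $w(E)=\int_Ew$.

$\bullet$ $*$ is convolution in the variables that the two factors share.

$\bullet$ $\Gamma_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}$ is the heat kernel.

$\bullet$ $3B$ is the cube concentric with a cube $B$ and three times as long.

$\bullet$ $X\lesssim X'$ means $X\le CX'$, and $\simeq$ is the two-sided version. The constant may depend on $d,p,\kappa$, on the constants in the hypotheses, and on fixed auxiliary parameters, but never on the scale or the location.

\section{Preliminaries}

\subsection{The kernel and its rate functions}

Since $\kappa$ is convex and tends to zero, it is decreasing. Also $-\kappa'\simeq\mu$ a.e., because $-t\kappa'(t)\le2\kappa(t/2)$ and $-Lt\kappa'(t)\ge\kappa(t)-\kappa(Lt)\ge\kappa(t)/2$ for large $L$. By \cite[Section 2]{CLSW},
$$
\phi(\lambda)=\int_0^\infty(1-e^{-\lambda t})(-\kappa'(t))\dd t\simeq\kappa(1/\lambda).
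$$
Differentiating under the integral, and keeping only $1\le\lambda t\le2$ for the lower bounds, we get
\begin{equation}\label{phi}
\phi\simeq\lambda\phi'\simeq-\lambda^2\phi''\simeq\phi-\lambda\phi' .
\end{equation}
From \eqref{scal} we have, for $\lambda\ge1$,
\begin{equation}\label{ell}
\lambda^\varepsilon\lesssim\frac{\ell(\lambda t)^2}{\ell(t)^2}\lesssim\lambda^{1-\varepsilon},\qquad
\int_0^t\kappa\lesssim t\kappa(t),\qquad\int_t^\infty\mu\lesssim\kappa(t).
\end{equation}
As $\phi$ is concave, $\ell$ is subadditive. So $\max(\ell(|t-\tau|),|x-y|)$ is a metric on $\bR^{1+d}$. Its balls, which we call \emph{metric balls}, are the cylinders that define $A_p^\kappa$. Lebesgue measure is doubling for this metric by \eqref{ell}.

Put $H(s,t):=\sup_{\lambda>0}(s\phi(\lambda)-\lambda t)$. Both $H$ and $J$ are nonnegative and decrease in $t$. Moreover, $H$ increases in $s$, while $J$ is convex and increasing in $|x|$ with $J(t,0)=0$.

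\begin{lem}\label{rate}
Let $L\ge1$ and $\theta\in(0,1)$, and write $\rho=|x|/\ell(t)$.
\begin{enumerate}[(i)]
\item $H(s,t)\ge s/\ell(t)^2-1$ and $H(L\ell(t)^2,t)\simeq_L1$.
\item $\rho-1\le J(t,x)\lesssim(1+\rho)^{2/(1+\varepsilon)}$. In particular, $J=o(\rho^2)$ uniformly as $\rho\to\infty$.
\item For $x\ne0$, $J(t,x)=\min_{s>0}\big(|x|^2/4s+H(s,t)\big)$.
\item $\theta^2J(t,x)\le J(t,\theta x)\le\theta J(t,x)$.
\item There are $\eta,C>0$ such that $J(t',x')\ge\theta J(t,x)-C$ whenever $0<t'\le(1+\eta)t$ and $|x-x'|\le L\ell(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $(i)$ and $(ii)$, substitute $\lambda=y/t$. The ratio $\phi(y/t)/\phi(1/t)$ equals $1$ at $y=1$, is $\lesssim1+y^{1-\varepsilon}$ for all $y$, and is $\gtrsim y^{1-\varepsilon}$ for $y\le1$. The claims follow by optimizing in $y$.

$(iii)$ The inequality $|x|^2/4s+s\phi\ge|x|\sqrt\phi$ shows that $J$ is at most the infimum. The supremum defining $J$ is attained at some $\lambda_0>0$. For $s_0=|x|/(2\sqrt{\phi(\lambda_0)})$ we have $s_0\phi'(\lambda_0)=t$. Thus $\lambda_0$ also attains $H(s_0,t)$, and equality holds at $s_0$.

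$(iv)$ The upper bound is convexity. Replacing $\lambda$ by $\theta^2\lambda$ and using $\phi(\theta^2\lambda)\ge\theta^2\phi(\lambda)$ gives $J(t/\theta,x)\ge\theta J(t,x)$. It remains to note that $J(t,\theta x)=\theta J(t/\theta,x)$.

$(v)$ Let $\vartheta=\theta^{1/3}$ and $1+\eta=1/\vartheta$. By $(iv)$, convexity, and $(ii)$,
$$
\vartheta^2J(t,x)\le J(t,\vartheta x)\le J(t,x')+J\big(t,\tfrac{\vartheta}{1-\vartheta}(x-x')\big)\le J(t,x')+C .
$$
Finally, $J(t',x')\ge J(t/\vartheta,x')\ge\vartheta J(t,x')$.
\end{proof}

\subsection{The fundamental solution}

Let $g_s$ be the density at time $s$ of the subordinator with Laplace exponent $\phi$, so that $\int_0^\infty e^{-\lambda t}g_s(t)\dd t=e^{-s\phi(\lambda)}$. We use the following theorem of Grzywny, Le\.zaj, and Trojan \cite{GLT}. If $\phi$ satisfies global lower and upper scaling conditions with exponents in $(0,1)$, and its L\'evy measure has a decreasing density, then
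$$
g_s(t)\simeq\begin{cases}
st^{-1}\phi(1/t)&\text{if }s\phi(1/t)<1,\\
(-s\phi''(\lambda_*))^{-1/2}e^{-s(\phi(\lambda_*)-\lambda_*\phi'(\lambda_*))}&\text{if }s\phi(1/t)\ge1,
\end{cases}
$$
where $s\phi'(\lambda_*)=t$. The exponent in the second line is $-H(s,t)$. By \eqref{phi}, $\lambda_*t\simeq H$ and $-s\phi''(\lambda_*)\simeq t^2/H$. Together with Lemma \ref{rate}-$(i)$, this gives for every $\theta\in(0,1)$
\begin{equation}\label{dens}
\frac1t\Big(1\wedge\frac s{\ell(t)^2}\Big)e^{-H(s,t)}\lesssim g_s(t)\lesssim_\theta\frac1t\Big(1\wedge\frac s{\ell(t)^2}\Big)e^{-\theta H(s,t)}.
\end{equation}
In particular, $g_s(t)\simeq s\mu(t)$ when $s\lesssim\ell(t)^2$.

For $t>0$ define
\begin{equation}\label{Y}
Y^{a,\lambda}(t,x):=\int_0^\infty e^{-\lambda s}\Gamma_{as}(x)g_s(t)\dd s,\qquad Y:=Y^{1,0},
\end{equation}
and set these functions to zero for $t\le0$ (cf.\ \cite{CKKW}). The Laplace--Fourier transform of $Y^{a,\lambda}$ is $(\phi(z)+a|\xi|^2+\lambda)^{-1}$, so it is the fundamental solution of $\partial_t^\kappa-a\Delta+\lambda$. The function $U(t):=\int Y(t,x)\dd x$ has Laplace transform $1/\phi$. Hence $U$ is locally integrable and $\kappa*U=1$ a.e.\ on $\bR_+$.

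For $j\in\bZ$ let $\ell_j$ be the power of $2$ with $\ell(2^j)/(2d)<\ell_j\le\ell(2^j)/d$. We shall use two majorants, one for the recent past and one for the memory:
$$
\kn_j^\theta(t,x):=2^{-j}\ell_j^{-d}\,\one_{2^j\le t<2^{j+1}}\,e^{-\theta J(t,x)},\qquad
\km_j^c(t,x):=\ell_j^{2-d}\mu(t)\,\one_{t\ge2^j}\,e^{-c|x|^2/\ell_j^2}.
$$
Put $s_j:=\ell(2^j)^2$. The sets
$$
\{2^j\le t<2^{j+1},\ s\ge s_j\}\cup\{t\ge2^{j+1},\ s_j\le s<s_{j+1}\},\qquad j\in\bZ,
$$
partition $\bR_+^2$. Restricting the integral for $Y$ to them, we write $Y=\sum_jY_j$.

\begin{lem}\label{upper}
There is $c>0$ such that for every $\theta\in(0,1)$ and $0\le m\le4$,
$$
|D^mY_j|\lesssim_\theta\ell_j^{2-m}(\kn_j^\theta+\km_j^c).
$$
\end{lem}

\begin{proof}
Let $\theta<\theta'<1$, and note that $|D^m\Gamma_s(x)|\lesssim s^{-(d+m)/2}e^{-\theta|x|^2/4s}$. For $2^j\le t<2^{j+1}$, \eqref{dens} and Lemma \ref{rate}-$(i)$, $(iii)$ give
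$$
|D^mY_j(t,x)|\lesssim\ell_j^{-d-m}t^{-1}e^{-\theta J(t,x)}\int_0^\infty e^{-(\theta'-\theta)H(s,t)}\dd s\lesssim\ell_j^{2-m}\kn_j^\theta(t,x).
$$
For $t\ge2^{j+1}$ we integrate only over $s\simeq\ell_j^2$, where $g_s(t)\lesssim\ell_j^2\mu(t)$.
\end{proof}

\begin{lem}\label{lower}
For each $\eta\in(0,1)$ there is $L$ such that, for $|x|\ge L\ell(t)$ and $\lambda=\eta/\ell(t)^2$,
$$
\min\big(\Delta Y(t,x),\ \lambda Y^{1,\lambda}(t,x)\big)\gtrsim_\eta t^{-1}\ell(t)^{-d}e^{-(1+3\eta)J(t,x)} .
$$
\end{lem}

\begin{proof}
Let $\rho=|x|/\ell(t)$, and let $s_0$ be a minimizer in Lemma \ref{rate}-$(iii)$. Then $|x|^2/4s_0\le J$ and $s_0/\ell(t)^2\le J+1$. Since $J=o(\rho^2)$, the interval $[s_0/(1+\eta),s_0]$ lies in $[\ell(t)^2,|x|^2/4d]$ when $\rho$ is large. On this interval $|x|^2/4s+H(s,t)\le(1+\eta)J$. Hence
\begin{equation}\label{window}
\int_{s_0/(1+\eta)}^{s_0}\Gamma_s(x)g_s(t)\frac{\dd s}s\gtrsim t^{-1}|x|^{-d}e^{-(1+\eta)J}.
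\end{equation}
On the same interval $\lambda se^{-\lambda s}\gtrsim e^{-\eta J}$. Since also $\rho^{-d}\gtrsim e^{-\eta J}$, the bound for $\lambda Y^{1,\lambda}$ follows.

Next, $\Delta\Gamma_s=(|x|^2/4s^2-d/2s)\Gamma_s$ is at least $\Gamma_s/2s$ for $s\le|x|^2/4d$. By \eqref{dens} with $\theta=1/2$ and Lemma \ref{rate}-$(i)$, the remaining $s$ contribute $O(t^{-1}|x|^{-d}e^{-\rho^2/8d})$ to $\Delta Y$. For large $\rho$ this is negligible in comparison with \eqref{window}.
\end{proof}

\section{Weighted inequalities with time lag}\label{tools}

In this section (A) is in force. Condition (B) is added from Lemma \ref{tube} on.

\subsection{Truncation and the reverse H\"older inequality}\label{trunc}

By H\"older's inequality and its case of equality, (A) and (B) say respectively that the operators
$$
f\mapsto e^{-\theta_0J(h,x-y)}\av f_{Q^-}\one_{Q^+},\qquad
\cT_{h,B}f(t,x):=\frac{\one_B(x)}{\kappa(h)}\int_h^\infty\mu(\tau)\av{f(t-\tau,\cdot)}_B\dd\tau
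$$
are uniformly bounded on $L_p(w)$. They are also uniformly bounded on $L_p(\bR^{1+d})$, and they preserve vanishing on $\{t\le0\}$.

Set $w=\infty$ for $t\le0$ and $w_n:=(w\wedge n)\vee n^{-1}$. Splitting $f=f\one_{w\le n}+f\one_{w>n}$ shows that the operators are bounded on $L_p(w\wedge n)$, and hence on $L_p(w_n)$. So each of (A), (B) passes to $w_n$ on all of $\bR^{1+d}$, with $t\in\bR$, the same $\theta_0$, and constants independent of $n$. In the other direction, a uniform estimate $\|Sf\|_{p,w_n}\lesssim\|f\|_{p,w_n}$ passes to $w$ for $f\in L_p\cap L_p(w)$ by Fatou's lemma. For positive integral operators and their suprema, it then holds for all $f\in L_p(w)$ by monotone convergence.

In the rest of this section we may therefore assume that $w$ and $\sigma=w^{1-p'}$ are bounded functions on $\bR^{1+d}$. The hypotheses are then invariant under replacing $(w,p)$ by $(\sigma(-t,x),p')$. We refer to this symmetry as \emph{time reversal}.

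The next lemma is a version of the reverse H\"older inequality of \cite{KS} which keeps track of the exponent in (A).

\begin{lem}\label{bump}
There is $\delta>0$ with the following property. Let $\theta>\theta_0$, $L\ge1$, $E^+\subset(t+h,t+2h)\times B_{L\ell(h)}(x)$, and $E^-\subset(t-h,t)\times B_{L\ell(h)}(y)$. Then
$$
\|w\|_{L_{1+\delta}(E^+)}^{1/p}\|\sigma\|_{L_{1+\delta}(E^-)}^{1/p'}\lesssim_{\theta,L}\big(h\ell(h)^d\big)^{\frac1{1+\delta}}e^{\theta J(h,x-y)}.
$$
\end{lem}

\begin{proof}
Let $O$ be a metric ball of radius $\ell(h)$ and $O'=O+(4h,0)$. By (A) and Jensen's inequality,
$$
\av\sigma_O\lesssim\av w_{O'}^{1-p'}\le\av{\sigma^{1/2}}_{O'}^2,\qquad
\av w_{O'}\lesssim\av\sigma_O^{1-p}\le\av{w^{1/2}}_O^2 .
$$
Gehring's lemma in doubling metric spaces \cite[Theorem 3.22]{BB} states that if $\av{F^2}_O^{1/2}\lesssim\av F_{\gamma O}$ for all balls, then $\av{F^{q}}_O^{1/q}\lesssim\av F_{2\gamma O}$ for some $q>2$. Both $q$ and the new constant depend only on the given constants. Hence there are $\delta>0$ and $\Lambda\ge1$ such that
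$$
\av{w^{1+\delta}}_O^{1/(1+\delta)}\lesssim\av w_{\Lambda O},\qquad\av{\sigma^{1+\delta}}_O^{1/(1+\delta)}\lesssim\av\sigma_{\Lambda O}.
$$

Cover $E^\pm$ by boundedly many metric balls $O^\pm$ of radius $\ell(\eta h)/\Lambda$ centered in $E^\pm$, where $\eta\le1/4$. Any two dilates $\Lambda O^+$, $\Lambda O^-$ have a time gap $h'\in[(1-2\eta)h,3h]$. They fit into a pair of cylinders of (A) with parameter $h'$ and with the same spatial centers $x',y'$. If $\eta$ is small, Lemma \ref{rate}-$(v)$ gives $\theta_0J(h',x'-y')\le\theta J(h,x-y)+C$. Summing over the pairs completes the proof.
\end{proof}

\subsection{Maximal and square functions}

Let $\cD_j$ consist of the \emph{boxes} $Q=I\times B$, where $I$ is a dyadic interval of length $2^j$ and $B$ is a dyadic cube of side $\ell_j$. These are nested partitions, and each box has a bounded number of children. Put $\cD=\bigcup_j\cD_j$ and
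$$
\nu(Q):=|Q|\av{w^{1+\delta}}_Q^{1/(1+\delta)}\ge w(Q).
$$
Fix $1<q<r<p_1<p$, with $q$ so close to $1$ and $r$ so close to $p$ that the number $s$ given by $1/s=1/q-1/r$ satisfies $s/p_1\le(1+\delta)/(p-1)$. The following is a bump argument in the spirit of P\'erez \cite{Pe}.

\begin{lem}\label{level}
For each $k\in\bZ$ let $\cF_k$ be a family of disjoint boxes. Suppose that to each $Q\in\cF_k\cap\cD_j$ there corresponds a set $Q^\flat$ with $|Q^\flat|\ge|Q|$ such that $Q\cup Q^\flat$ lies in a metric ball of radius $\Lambda\ell_j$, and
$$
\av{w^{1+\delta}}_Q^{\frac1{1+\delta}}\av{\sigma^{1+\delta}}_{Q^\flat}^{\frac{p-1}{1+\delta}}\le A^p,\qquad\av{|f|^q}_{Q^\flat}^{1/q}\ge2^k .
$$
Then $\sum_k2^{kp}\sum_{Q\in\cF_k}\nu(Q)\lesssim\Lambda^CA^p\|f\|_{p,w}^p$, uniformly in $\Lambda\ge1$ and $A$.
\end{lem}

\begin{proof}
Let $f_k=|f|\one_{|f|>2^{k-1}}$ and $F_k=f_kw^{1/p_1}$. For $Q\in\cF_k$, H\"older's inequality gives
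$$
2^{(k-1)p_1}\le\av{f_k^q}_{Q^\flat}^{p_1/q}\le\av{F_k^r}_{Q^\flat}^{p_1/r}\av{w^{-s/p_1}}_{Q^\flat}^{p_1/s}\le\av{F_k^r}_{Q^\flat}^{p_1/r}\av{\sigma^{1+\delta}}_{Q^\flat}^{\frac{p-1}{1+\delta}} .
$$
Thus $2^{kp_1}\nu(Q)\lesssim\Lambda^CA^p\int_Q(M(F_k^r))^{p_1/r}$, where $M$ is the maximal operator over metric balls. Since $M$ is bounded on $L_{p_1/r}$,
$$
2^{kp_1}\sum_{Q\in\cF_k}\nu(Q)\lesssim\Lambda^CA^p\int_{|f|>2^{k-1}}|f|^{p_1}w .
$$
Multiply by $2^{k(p-p_1)}$ and sum over $k$.
\end{proof}

\begin{lem}\label{near}
For $\theta>\theta_0$, the operator $\cM_\theta f:=\sup_j\kn_j^\theta*|f|$ is bounded on $L_p(w)$.
\end{lem}

\begin{proof}
Fix $\theta_0<\theta_1<\theta_2<\theta$ and a large integer $j_0$. For $Q\in\cD_i$, $2^{j_0}\le n\le2^{j_0+1}$, and $m\in\bZ^d$, put
$$
Q^{n,m}=Q-(n2^i,m\ell_i),\qquad J_{i,n,m}=J((n-1)2^i,m\ell_i).
$$
If $j_0$ is large enough, Lemma \ref{rate}-$(v)$ gives
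$$
\kn_{i+j_0}^\theta*|f|\lesssim\sum_{n,m}e^{-\theta_2J_{i,n,m}}\av{|f|}_{Q^{n,m}}\quad\text{on }Q .
$$
Fix $n,m$ and an integer $l\ge0$. Let $M_{n,m,l}f=\sup\av{|f|}_{Q^{n,m}}\one_Q$, where $Q$ runs over the generations $i$ with $l\le J_{i,n,m}<l+1$. There are no such generations unless $l\ge c|m|-2$.

We may restrict the supremum to finitely many boxes. Let $\cF_k$ consist of the maximal ones with $\av{|f|}_{Q^{n,m}}>2^k$. By Lemma \ref{bump}, Lemma \ref{level} applies with $Q^\flat=Q^{n,m}$, $A\simeq e^{\theta_1l}$, and $\Lambda\simeq1+|m|$. It yields $\|M_{n,m,l}f\|_{p,w}\lesssim(1+|m|)^Ce^{\theta_1l}\|f\|_{p,w}$. After multiplication by $e^{-\theta_2l}$, these bounds are summable over $n$, $m$, and $l\ge c|m|-2$.
\end{proof}

We write $\cM=\cM_1$. By Lemma \ref{rate}-$(ii)$, for fixed $L>1$ and $c>0$,
\begin{equation}\label{lag}
\frac1{h\ell(h)^d}\int_{h/L}^{Lh}\int_{\bR^d}e^{-c|y|^2/\ell(h)^2}|f(t-\tau,x-y)|\dd y\dd\tau\lesssim\cM f(t,x).
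\end{equation}

From now on, for $Q=I\times B\in\cD_j$ we set $Q^\flat:=(I-2^{j+1})\times3B$. The next two lemmas sort the boxes by the size of $f$ on $Q^\flat$. This adapts a standard stopping-time device; see, \textit{e.g.}, \cite{MS}.

\begin{lem}\label{carl}
Let $\gamma\ge1$. For each $k\in\bZ$ let $\cG_k$ be a family of boxes with $\av{|f|^q}_{Q^\flat}^{1/q}\ge3^{-d}2^k$. Suppose that numbers $c_Q\ge0$ satisfy
$$
\av{\Sigma_{k,R}^{1/2}}_R\le N\quad\text{for all }k\in\bZ,\ R\in\cD,\qquad\text{where }\ \Sigma_{k,R}:=\sum_{Q\in\cG_k,\,Q\subset R}c_Q\one_Q .
$$
Then $S_k:=(\sum_{Q\in\cG_k}c_Q\one_Q)^{1/\gamma}$ satisfy $\|\sum_k2^kS_k\|_{p,w}\lesssim\|f\|_{p,w}$.
\end{lem}

\begin{proof}
We may assume that only finitely many boxes occur. Let $R_i\subset R$ be the maximal boxes for which the sum of $c_Q$ over $Q\in\cG_k$ with $R_i\subset Q\subset R$ exceeds $4N^2$. Then $\sum_i|R_i|\le|R|/2$ and $\Sigma_{k,R}\le4N^2+\sum_i\Sigma_{k,R_i}$. Iteration gives the John--Nirenberg bound $|\{\Sigma_{k,R}>4nN^2\}|\le2^{-n}|R|$.

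Let $\cF_k$ be the family of maximal boxes of $\cG_k$, and $\nu_k=\sum_{R\in\cF_k}\nu(R)$. By H\"older's inequality on each $R\in\cF_k$, we get $\int S_k^{4p}w\lesssim\nu_k$. Also $w(\{S_k\ne0\})\le\nu_k$. If $\sum_k2^kS_k>2^{l+2}$ at a point, then either $S_k\ne0$ for some $k>l$, or $S_k>2^{(l-k)/2}$ for some $k\le l$. Therefore
$$
w\Big(\Big\{\sum_k2^kS_k>2^{l+2}\Big\}\Big)\lesssim\sum_{k>l}\nu_k+\sum_{k\le l}2^{-2p(l-k)}\nu_k .
$$
Multiplying by $2^{lp}$ and summing, we obtain $\|\sum_k2^kS_k\|_{p,w}^p\lesssim\sum_k2^{kp}\nu_k$. Lemmas \ref{bump} and \ref{level} finish the proof.
\end{proof}

For a dyadic cube $B$ of side $l$ and a function $v$ on $\bR^d$, let
$$
\beta_B(v):=\sup\Big\{\frac1{|B|}\Big|\int v\psi\Big|:\ \operatorname{supp}\psi\subset3B,\ \int\psi=0,\ \|D\psi\|_\infty\le\frac1l\Big\}.
$$
The function $(\sum_B\beta_B(v)^2\one_B)^{1/2}$ is dominated by Wilson's intrinsic square function of $v$, which is bounded on $L_q(\bR^d)$ for $1<q<\infty$ \cite{Wi}. For $Q=I\times B\in\cD_j$ put
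$$
\beta_Q^\pm(f):=\frac1{|I|}\int_{I\pm2^{j+1}}\beta_B(f(\tau,\cdot))\dd\tau,\qquad
\mathcal S^\pm f:=\Big(\sum_{Q\in\cD}\beta_Q^\pm(f)^2\one_Q\Big)^{1/2}.
$$

\begin{lem}\label{square}
$\|\mathcal S^-f\|_{p,w}\lesssim\|f\|_{p,w}$ and $\|\mathcal S^+g\|_{p',\sigma}\lesssim\|g\|_{p',\sigma}$.
\end{lem}

\begin{proof}
By time reversal it suffices to prove the first bound. Each side length $\ell_j$ occurs for boundedly many $j$. So the Fefferman--Stein inequality in $t$ and Wilson's theorem in $x$ show that $\mathcal S^-$ is bounded on the unweighted space $L_q(\bR^{1+d})$.

Let $\cG_k=\{Q:2^k\le\av{|f|^q}_{Q^\flat}^{1/q}<2^{k+1}\}$ and $c_Q=4^{-k}\beta_Q^-(f)^2$ for $Q\in\cG_k$. Given $R\in\cD$, let $E$ be the union of the sets $Q^\flat$ with $Q\in\cG_k$, $Q\subset R$. Then $|E|\lesssim|R|$, and $E$ is a union of boxes on each of which the average of $|f|^q$ is $\lesssim2^{kq}$. The maximal ones are disjoint, so $\int_E|f|^q\lesssim2^{kq}|R|$. Since $\Sigma_{k,R}^{1/2}\le2^{-k}\mathcal S^-(f\one_E)$, the hypothesis of Lemma \ref{carl} holds. Apply that lemma with $\gamma=2$.
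\end{proof}

\subsection{The maximal inequality for the memory}

We now assume (B) as well. Let $B_j(x)$ be the dyadic cube of side $\ell_j$ containing $x$, and
$$
\cT_jf(t,x):=\ell_j^2\int_{2^j}^\infty\mu(\tau)\av{f(t-\tau,\cdot)}_{B_j(x)}\dd\tau .
$$
This operator acts separately on the tubes $\bR\times B_j(x)$. Each cube $B_j(x)$ lies in a ball of radius $\ell(2^j)$, so (B) implies that the $\cT_j$ are uniformly bounded on $L_p(w)$.

Because of the factor $\ell_j^2$, a fine scale matters only where the averages of $f$ grow under refinement. A similar mechanism lies behind the theorem of Muckenhoupt and Wheeden on fractional integrals \cite{MW}.

\begin{lem}\label{tube}
$\|\sup_j\cT_j|f|\|_{p,w}\lesssim\|f\|_{p,w}$.
\end{lem}

\begin{proof}
Let $f\ge0$, let $E_i$ be the averaging operator over the boxes of $\cD_i$, and put $\vartheta=2^{\varepsilon/2}$. By \eqref{ell},
\begin{equation}\label{geom}
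\sum_{i\ge j}\vartheta^{i-j}(\ell_j/\ell_i)^2\lesssim1 .
\end{equation}
Set $b_i=E_if\cdot\one_{\{E_if>\vartheta E_{i+1}f\}}$ and $\tilde b_i(t,x)=b_i(t-2^{i+1},x)$.

\textbf{Step 1)} We claim that
\begin{equation}\label{point}
\sup_j\cT_jf\lesssim\cM f+\sup_i\cT_i\tilde b_i .
\end{equation}
Let $V_kf(t,x)=2^{-k}\int_{2^{k-1}}^{2^{k+2}}f(t-\tau,x)\dd\tau$. Split the integral defining $\cT_jf$ into the ranges $2^k\le\tau<2^{k+1}$. The ranges with $k\le j+2$ are controlled by \eqref{lag}. For $k\ge j+3$, the interval $(t-2^{k+1},t-2^k)$ is covered by dyadic intervals of length $2^j$ inside $(t-2^{k+2},t-2^{k-1})$. Thus
$$
\cT_jf\lesssim\cM f+\sum_{k\ge j+3}(\ell_j/\ell_k)^2V_kE_jf .
$$
Iterating $E_if\le b_i+\vartheta E_{i+1}f$ gives
$$
E_jf\le\sum_{i=j}^{k-4}\vartheta^{i-j}b_i+\vartheta^{k-j}E_{k-3}f .
$$
We have $V_kE_{k-3}f\lesssim\cM f$ by \eqref{lag}. Since $b_i(\tau,\cdot)$ is constant on $B_i(x)$ and $\mu$ decreases,
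$$
\sum_{k\ge i+4}(\ell_i/\ell_k)^2V_kb_i(t,x)\lesssim\ell_i^2\int_{2^{i+3}}^\infty\mu(\tau)b_i(t-\tau,x)\dd\tau\le\cT_i\tilde b_i(t,x).
$$
Now \eqref{point} follows from \eqref{geom}. By Lemma \ref{near} and the uniform boundedness of $\cT_i$, it remains to show that
\begin{equation}\label{bad}
\sum_i\|\tilde b_i\|_{p,w}^p\lesssim\|f\|_{p,w}^p .
\end{equation}

\textbf{Step 2)} Let $\mathcal B_k$ be the family of boxes $P$ with $2^k\le\av f_P<2^{k+1}$ and $\av f_P>\vartheta\av f_{\hat P}$, where $\hat P$ is the parent of $P$. Put $\Theta(y)=1-e^{-2^{-k}y}$ and
$$
e(Q):=|Q|\,\Theta(\av f_Q)-\sum_{P:\,\hat P=Q}|P|\,\Theta(\av f_P).
$$
Then $e(Q)$ is the sum, over the children $P$, of $|P|$ times the gap at $\av f_P$ between $\Theta$ and its tangent line at $\av f_Q$. All gaps are nonnegative. For $P\in\mathcal B_k$ the gap is $\gtrsim1$, because the two averages lie in $[0,2^{k+1}]$ and differ by at least $(1-1/\vartheta)2^k$. Since $0\le\Theta\le1$, telescoping gives $\sum_{Q\subset R}e(Q)\le|R|$. Hence
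$$
\sum_{P\in\mathcal B_k,\,P\subset R}|P|\lesssim|R|\qquad\text{for all }R\in\cD .
$$
Let $\cG_k$ consist of the boxes $P+(2^{i+1},0)$ with $P\in\mathcal B_k\cap\cD_i$, $i\in\bZ$. If such a box lies in $R$, then $P$ lies in $R$ or in one of the two boxes that precede $R$ in time. So Lemma \ref{carl} applies with $c_Q=1$ and $\gamma=p$. Since $(\sum_i\tilde b_i^p)^{1/p}\le\sum_k2^{k+1}S_k$, we obtain \eqref{bad}.
\end{proof}

\begin{corollary}\label{vector}
For $\theta>\theta_0$ and $c>0$,
$$
\Big\|\Big(\sum_j|(\kn_j^\theta+\km_j^c)*f_j|^2\Big)^{1/2}\Big\|_{p,w}\lesssim\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_{p,w}.
$$
\end{corollary}

\begin{proof}
Let $K_j$ be either convolution with $\kn_j^\theta$ or $\cT_j$. Let $f_j\ge0$ and $F=(\sum_jf_j^2)^{1/2}$. By the Cauchy--Schwarz inequality,
$$
\sum_j(K_jf_j)^2\le\Big(\sup_jK_jF\Big)\sum_jK_j(f_j^2/F).
$$
The first factor has norm $\lesssim\|F\|_{p,w}$ by Lemmas \ref{near} and \ref{tube}. So does the second, by duality, since $\sup_jK_j^*$ is bounded on $L_{p'}(\sigma)$ by time reversal. This proves the inequality for both families. Finally, $\mu$ decreases and $J$ is subquadratic, so comparison of kernels gives $\km_j^c*f_j\lesssim\cT_{j-2}(\kn_{j-2}^\theta*f_j)$.
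\end{proof}

\subsection{Singular integrals}

\begin{prop}\label{sio}
Assume {\rm(A)} and {\rm(B)}, and let $\theta>\theta_0$, $c>0$. Let $L_j(t,\tau,x)$ be measurable, smooth in $x$, and satisfy
$$
|D^mL_j(t,\tau,x)|\le\ell_j^{2-m}(\kn_j^\theta+\km_j^c)(t-\tau,x),\qquad0\le m\le4 .
$$
Fix indices $a,b$, and put $T_jf(t,x)=\iint(\partial_a\partial_bL_j)(t,\tau,x-y)f(\tau,y)\dd y\dd\tau$. Then $\sum_{|j|\le n}T_j$ is bounded on $L_p(w)$, uniformly in $n$.
\end{prop}

\begin{proof}
Each $T_j$ is dominated by a bounded positive operator, so the reduction of Section \ref{trunc} applies. Let $i=j-j_0$, where $j_0$ is a large fixed integer. Take a smooth partition of unity $\{\chi_B\}$ indexed by the dyadic cubes of side $\ell_i$, with $\operatorname{supp}\chi_B\subset3B$ and $|D^m\chi_B|\lesssim\ell_i^{-m}$. For fixed $t,\tau$, the kernel of $T_j$ is $-\sum_{B,B'}\Psi_{B,B'}$, where
$$
\Psi_{B,B'}(x,y)=\partial_{x_a}\partial_{y_b}\big[\chi_{B'}(x)\chi_B(y)L_j(t,\tau,x-y)\big].
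$$
This function has mean zero in each variable. Moreover, $|D_xD_y\Psi_{B,B'}|\lesssim\ell_i^{-2}K$, where $K$ is the supremum of $(\kn_j^\theta+\km_j^c)(t-\tau,\cdot)$ over $3B'-3B$. Therefore $x\mapsto\int\Psi_{B,B'}(x,y)f(\tau,y)\dd y$ is supported in $3B'$, has mean zero, and has gradient $\lesssim\ell_i^{-1}K|B|\beta_B(f(\tau,\cdot))$. Its pairing with $g(t,\cdot)$ is thus
$$
\lesssim K|B|^2\beta_B(f(\tau,\cdot))\,\beta_{B'}(g(t,\cdot)).
$$

Let $Q=I\times B$ and $Q'=I'\times B'$ be boxes of $\cD_i$, and let $\tau\in I-2^{i+1}$, $t\in I'+2^{i+1}$. For any $z\in Q$ and $z'\in Q'$, the number $t-\tau$ exceeds the time component of $z'-z$ by an amount between $0$ and $6\cdot2^i$. Fix $\theta'\in(\theta_0,\theta)$. If $j_0$ is large and $c'>0$ is small, Lemma \ref{rate}-$(v)$ gives
$$
K\lesssim\mathsf k_j(z'-z),\qquad\mathsf k_j:=\kn_j^{\theta'}+\kn_{j-1}^{\theta'}+\km_{j-1}^{c'} .
$$
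Put $F_i=\sum_{Q\in\cD_i}\beta_Q^-(f)\one_Q$ and $G_i=\sum_{Q\in\cD_i}\beta_Q^+(g)\one_Q$. Integrating in $t,\tau$ and summing over $Q$, $Q'$, and $j$, we get
$$
\sum_j\Big|\int g\,T_jf\Big|\lesssim\sum_j\int(\mathsf k_j*F_{j-j_0})\,G_{j-j_0}\lesssim\|\mathcal S^-f\|_{p,w}\|\mathcal S^+g\|_{p',\sigma},
$$
where the last step uses the Cauchy--Schwarz inequality and Corollary \ref{vector}. Lemma \ref{square} and duality complete the proof.
\end{proof}

\section{Proof of Main Results}

\subsection{Proof of Theorem \ref{main}: the admissible weights}

\subsubsection{Sufficiency of {\rm(A)} and {\rm(B)}}
Let $f\in L_p(w)$ be bounded with compact support. The sums $\sum_{|j|\le n}D^2Y_j*f$ converge to $D^2(Y*f)$ as distributions. By Lemma \ref{upper} and Proposition \ref{sio}, applied to $w$ and to the constant weight, they are bounded in the reflexive space $L_p\cap L_p(w)$. Passing to a weak limit gives $(i)$.

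For $(ii)$, choose $\theta<1<a$ with $\theta/a>\theta_0$. By Lemmas \ref{upper} and \ref{rate}-$(iv)$,
$$
\lambda Y^{a,\lambda}(t,x)\le\sum_j\lambda e^{-\lambda s_j}Y_j(t,x/\sqrt a)\lesssim\sum_j\lambda s_je^{-\lambda s_j}\big(\kn_j^{\theta/a}+\km_j^{c/a}\big)(t,x).
$$
Since $\sum_j\lambda s_je^{-\lambda s_j}\lesssim1$ by \eqref{ell}, Corollary \ref{vector} gives $(ii)$.

\subsubsection{Necessity of {\rm(A)}}
Assume $(i)$, and let $T^{(a)}f=\Delta(Y^{a,0}*f)$ and $T=T^{(1)}$. The symbol of $T^{(a)}$ is $-|\xi|^2/(\phi(z)+a|\xi|^2)$, and $\operatorname{Re}\phi(z)\ge0$ for $\operatorname{Re}z\ge0$. Hence $T$ is a contraction on $L_2(\bR^{1+d}_+)$, and
$$
T^{(a)}=\sum_{n\ge0}(a-1)^nT^{n+1},\qquad1\le a<2 .
$$
By approximation, $\|Tf\|_{p,w}\lesssim\|f\|_{p,w}$ for all $f\in L_2\cap L_p(w)$. The series shows that the same holds for $T^{(a)}$ with some $a>1$.

Now assume either $(i)$ or $(ii)$, and choose $\eta$ with $\theta:=(1+3\eta)/\sqrt a<1$. For $h>0$, consider $T^{(a)}$ in the first case. In the second case, consider convolution with $\lambda Y^{a,\lambda}$ for $\lambda=\eta/\ell(3h)^2$. Note that $Y^{a,\lambda}(\tau,z)=a^{-d/2}Y^{1,\lambda}(\tau,z/\sqrt a)$. By Lemmas \ref{lower} and \ref{rate}-$(iv)$, there is $L$ such that the kernel $K$ of the chosen operator satisfies
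\begin{equation}\label{low}
K(\tau,z)\gtrsim h^{-1}\ell(h)^{-d}e^{-\theta J(\tau,z)}\quad\text{for }h/3\le\tau\le3h,\ |z|\ge L\ell(h).
\end{equation}

Suppose that $E,E'$ are bounded sets with $E'-E$ in this region, and that $K\ge k>0$ on $E'-E$. Testing the operator on $\sigma\one_{E\cap\{\sigma\le n\}}$ and letting $n\to\infty$ gives
\begin{equation}\label{test}
k\,w(E')^{1/p}\sigma(E)^{1/p'}\lesssim1 .
\end{equation}
If $|x-y|\ge(L+2)\ell(h)$, then \eqref{low}, \eqref{test}, and Lemma \ref{rate}-$(v)$ yield the inequality in (A) for any fixed $\theta_0\in(\theta,1)$. Otherwise, let
$$
E=(t+h/3,t+2h/3)\times B_{\ell(h)}(z),\qquad|z-y|=(2L+4)\ell(h).
$$
Then \eqref{test} gives $\av w_E^{1/p}\av\sigma_{Q^-}^{1/p'}\lesssim1$ and $\av w_{Q^+}^{1/p}\av\sigma_E^{1/p'}\lesssim1$. Multiply these and use $\av w_E^{1/p}\av\sigma_E^{1/p'}\ge1$. This proves (A).

\subsubsection{Necessity of {\rm(B)}}
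It suffices to find, for each $h$, a convolution operator of norm $\lesssim1$ on $L_p(w)$ whose kernel satisfies
\begin{equation}\label{lowB}
K(t,x)\gtrsim\ell(h)^{2-d}\mu(t)\one_{t\ge h}\qquad\text{for all }t>0,\ |x|\le2\ell(h).
\end{equation}
Indeed, if $f\ge0$ is supported in $\bR_+\times B$, then $\cT_{h,B}f\lesssim K*f$ on $\bR_+\times B$.

Under $(ii)$, take $K=\lambda Y^{a,\lambda}$ with $\lambda=\ell(h)^{-2}$. Then \eqref{lowB} follows from \eqref{dens} by keeping only $1\le\lambda s\le2$ in \eqref{Y}.

Under $(i)$, put $r=4\ell(h)^2$, and let $S$ be convolution with $h^{-1}\one_{(h/4,h/2)}(t)\Gamma_r(x)$. Since (A) is already known, $S$ is bounded on $L_p(w)$ by \eqref{lag} and Lemma \ref{near}. The operator $-TS$ has the kernel
$$
K(t,x)=\frac1h\int_{h/4}^{h/2}\int_0^\infty-\Delta\Gamma_{s+r}(x)\,g_s(t-\tau)\dd s\dd\tau .
$$
For $|x|^2\le r$ we have $-\Delta\Gamma_{s+r}(x)\gtrsim(s+r)^{-d/2-1}$ for every $s>0$. Hence there is no cancellation, and the range $s\le r$ gives \eqref{lowB} by \eqref{dens}. \qed

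\subsection{Proof of Theorem \ref{dim}: the critical dimension}

Let $\rho=|x-y|/\ell(h)$. The cylinders $Q^\pm$ lie in a metric ball of measure $\lesssim(1+\rho)^C|Q^\pm|$. So for $w\in A_p^\kappa$ the left-hand side in (A) is $\lesssim(1+\rho)^C$, and (A) follows from Lemma \ref{rate}-$(ii)$.

$(i)$ We show that (A) implies (B), and we may use the reduction of Section \ref{trunc}. Consider the part of \eqref{kerB} with $h_k\le t-\tau<2h_k$, where $h_k=2^kh$ and $k\ge0$. Divide the time axis into intervals of length $h_k/4$. Each interval $I$ interacts with boundedly many later intervals $I'$, and the gaps lie in $[h_k/2,2h_k]$. By H\"older's inequality and Lemma \ref{bump}, the norm of this part is
$$
\lesssim\frac{\kappa(h_k)}{\kappa(h)}\sup_{I,I'}\av w_{I'\times B}^{1/p}\av\sigma_{I\times B}^{1/p'}\lesssim\Big(\frac{\ell(h)}{\ell(h_k)}\Big)^{2-\frac d{1+\delta}} .
$$
For $d\le2$ this is summable in $k$ by \eqref{ell}.

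$(ii)$ Write $w_b=v_+v_-^{1-p}$, where $v_\pm=(\psi_\pm/|x|)^b$ and $\psi_\pm=|x|+\ell((\pm(t-1))_+)$. On a metric ball $O$ of radius $r$, the oscillation of $\psi_\pm$ is at most $4r$. If $\inf_O\psi_\pm\ge r$, then $\psi_\pm$ is comparable to a constant on $O$, and $\av{v_\pm}_O\lesssim\inf_Ov_\pm$ because $|x|^{-b}\in A_1(\bR^d)$. Otherwise $\av{v_\pm}_O\lesssim r^b\av{|x|^{-b}}_O\lesssim1\le\inf_Ov_\pm$. Thus $v_\pm$ are $A_1$ weights for metric balls, and $w_b\in A_p^\kappa$.

Suppose that $w_b$ is $p_0$-admissible, where $1<p_0\le p$. Let $h\le1$ and $B=B_{\ell(h)}(0)$. Then $w_b\gtrsim\ell(h)^{-b}$ on $(2,3)\times B$, and $w_b\lesssim\ell(h)^{b(p-1)}$ on $(\frac14,\frac12)\times B$. So the kernel \eqref{kerB} for the exponent $p_0$ is $\gtrsim\ell(h)^{2-bp/p_0}$ on $(2,3)\times(\frac14,\frac12)$. Letting $h\to0$ gives $bp\le2p_0$. This proves both negative assertions.

Finally, let $b\le2$ and $B=B_{\ell(h)}(x_0)$. Put
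$$
V(t)=\Big(1+\frac{\ell(|t-1|)}{\ell(h)+|x_0|}\Big)^b .
$$
The averages of $w_b(t,\cdot)$ and $\sigma(t,\cdot)$ over $B$ are comparable to $V$ and $V^{1-p'}$ for $t>1$, and to $V^{1-p}$ and $V$ for $t<1$. Let $t-\tau\ge h$. If $3(t-\tau)<|t-1|+|\tau-1|$, then $t-1$ and $\tau-1$ have the same sign and comparable size, so the product of the two weight factors in \eqref{kerB} is $\simeq1$. Otherwise that product is $\lesssim\max(V(t),V(\tau))\lesssim\kappa(h)/\kappa(t-\tau)$, since $b\le2$. Hence \eqref{kerB} is
$$
\lesssim\frac{\mu(t-\tau)}{\kappa(h)}\one_{t-\tau\ge h}+\frac1{|t-1|+|\tau-1|}.
$$
Young's and Hilbert's inequalities give (B), and Theorem \ref{main} applies. \qed

\subsection{Proof of Theorems \ref{trace} and \ref{ext}: the initial data}

\subsubsection{Proof of Theorem \ref{trace}}
Let $f_1=\partial_t^\kappa u$ and $F=|f_1|+|D^2u|$. Take a nonnegative $\zeta\in C_c^\infty((1,2))$ with integral one, and put $\zeta_j(t)=2^{-j}\zeta(2^{-j}t)$ and $\gamma_j=\kappa*\zeta_j'$. Then
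$$
|\gamma_j(t)|+\ell_j^{-2}\zeta_j(t)\lesssim\mu(t)\one_{t\ge2^j}.
$$
For $\gamma_j$ this follows from \eqref{ell} if $t\le2^{j+2}$, and from $|\kappa'|\lesssim\mu$ otherwise. We convolve \eqref{weak} with $\zeta_j'$. Since $\zeta_j*\kappa(t)\ge\kappa(t)$ for $t\ge2^{j+1}$, we obtain
\begin{equation}\label{rep}
\kappa(t)u_0=c_j(t)\big(\gamma_j*u-\zeta_j*f_1\big)(t,\cdot),\qquad t\ge2^{j+1},
\end{equation}
with $c_j=\kappa/(\zeta_j*\kappa)\in(0,1]$.

Take $\Phi\in C_c^\infty(\bR^d)$ with integral one and vanishing moments of orders $1,2,3$. Put $\Phi_j=\ell_j^{-d}\Phi(\cdot/\ell_j)$ and $\Psi_j=\Phi_{j-1}-\Phi_j$. The moments of $\Psi_j$ of order at most three vanish, and $\ell_{j-1}/\ell_j$ takes finitely many values. Hence
$$
\Psi_j=\sum_{|\beta|=4}\partial^\beta\Psi_{j,\beta},\qquad|D^m\Psi_{j,\beta}|\lesssim\ell_j^{4-d-m}\one_{|x|\le C\ell_j}.
$$
Convolve \eqref{rep} with $\Psi_j$, and in the first term move two derivatives onto $u$. This expresses $\one_{t\ge2^{j+1}}\kappa(t)\,\Psi_j*u_0$ as a finite sum of operators $T_j$ as in Proposition \ref{sio}, applied to $D^2u$ and to $f_1$. The corresponding functions $L_j$ are
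$$
\one_{t\ge2^{j+1}}c_j(t)\gamma_j(t-\tau)\Psi_{j,\beta}(x)\quad\text{and}\quad\one_{t\ge2^{j+1}}c_j(t)\zeta_j(t-\tau)\partial^{\beta'}\Psi_{j,\beta}(x),\quad|\beta'|=2 .
$$
Define $k=k(t)$ by $2^{k+1}\le t<2^{k+2}$. Then $\sum_{j\le k}\Psi_j*u_0=u_0-\Phi_k*u_0$ a.e. Proposition \ref{sio} and Fatou's lemma give
\begin{equation}\label{Z}
\|Z\|_{p,w}\lesssim\|F\|_{p,w},\qquad Z(t,x):=\kappa(t)\,|u_0-\Phi_{k(t)}*u_0|(x).
\end{equation}

Now fix $(t,x)$ and use \eqref{rep} with $j=k$. Only time lags in $[2^k,2^{k+2}]$ occur. So by \eqref{lag},
$$
|D^2\Phi_k*u_0|+\kappa(t)|\Psi_k*u_0|\lesssim\cM F(t,x)\quad\text{on }B_{\ell(t)}(x).
$$
Let $P$ be the first-order Taylor polynomial of $\Phi_k*u_0$ at $x$. If $t/2\le\tau\le t$, then $k(\tau)\in\{k-1,k\}$, and therefore
$$
\kappa(t)|u_0(y)-P(y)|\lesssim Z(\tau,y)+\cM F(t,x),\qquad y\in B_{\ell(t)}(x).
$$
Given $\rho\le\ell(t)$, write $\rho=\ell(h)$, and average over $y\in B_\rho(x)$ and $\tau\in(t-h/2,t-h/4)$. By \eqref{lag} again,
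$$
\kappa(t)\,\omega(x,\ell(t))\lesssim\cM Z(t,x)+\cM F(t,x).
$$
Lemma \ref{near} and \eqref{Z} finish the proof. \qed

\subsubsection{Proof of Theorem \ref{ext}}
Take an even $\varphi\in C_c^\infty(B_1(0))$ with integral one, and set
$$
v(t,x):=\int\varphi(y)\,u_0(x-\ell(t)y)\dd y,\qquad z:=v-u_0 .
$$
Then $v$ is locally integrable on $[0,\infty)\times\bR^d$. Subtracting an affine function from $u_0$ changes neither $z$ nor $D^2v$. Also $0\le\tau\ell'(\tau)/\ell(\tau)\le1/2$. Hence, at every Lebesgue point $x$ of $u_0$ and for $0<\tau\le t$,
$$
|z(\tau,x)|+\tau|\partial_\tau z(\tau,x)|+\ell(t)^2|D^2v(t,x)|\lesssim\omega(x,\ell(t))<\infty .
$$
Thus $\kappa*z(\cdot,x)$ tends to zero at $t=0$ and is locally Lipschitz on $\bR_+$. Its derivative is
$$
\int_0^{t/2}\kappa'(t-\tau)z(\tau,x)\dd\tau+\kappa(t/2)z(t/2,x)+\int_0^{t/2}\kappa(\tau)\partial_tz(t-\tau,x)\dd\tau .
$$
By \eqref{ell}, this is $\lesssim\kappa(t)\omega(x,\ell(t))$ in absolute value. So \eqref{weak} holds for $v$, and $|\partial_t^\kappa v|+|D^2v|\lesssim\kappa(t)\omega(x,\ell(t))$ a.e. \qed

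\subsection{Proof of Corollary \ref{ivp}}

Theorem \ref{trace} and the equation give the necessity of $[u_0]_{p,w}<\infty$ and the inequality $\gtrsim$ in \eqref{goal}. Since $\kappa*U=1$, \eqref{weak} with $u_0=0$ implies
\begin{equation}\label{volt}
u=U*\partial_t^\kappa u .
\end{equation}

\textbf{Existence.} Let first $u_0=0$. Approximate $f$ in $L_p(w)$ by bounded functions $f_n$ with compact support, and put $u_n=Y*f_n$. Then $D^2u_n$ and $\partial_t^\kappa u_n$ converge in $L_p(w)$, and hence in $L_{1,\rm loc}([0,\infty)\times\bR^d)$. By \eqref{volt}, $u_n$ converges in the latter space too, and the limit is a solution. For general $u_0$, add to the function $v$ of Theorem \ref{ext} the solution with zero initial value and right-hand side $f+\Delta v-\partial_t^\kappa v$. This also gives $\lesssim$ in \eqref{goal}.

\textbf{Uniqueness.} Let $f=0$ and $u_0=0$, and fix $t_0>0$. Write $J(R)$ for the value of $J(t_0,\cdot)$ on the sphere of radius $R$. By \eqref{volt}, H\"older's inequality, and (A) with $t=h=t_0$ and $x=0$,
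$$
\|u\|_{L_1((0,t_0)\times B_R(0))}\le CR^de^{\theta_0J(R)},\qquad R\ge1,
$$
where $C$ is independent of $R$. Fix $\theta\in(\theta_0,1)$. Summing the bounds of Lemma \ref{upper}, with an exponent larger than $\theta$, and using Lemma \ref{rate}-$(ii)$, we get
$$
|Y(t,x)|+|DY(t,x)|\le Ce^{-\theta J(|x|)},\qquad t\le t_0,\ |x|\ge1 .
$$

Let $\chi_R$ be a cutoff equal to one on $B_R(0)$ and supported in $B_{R+1}(0)$, with derivatives bounded uniformly in $R$. Then $\chi_Ru$ solves \eqref{eq} with zero initial value and right-hand side $F_R=u\Delta\chi_R-2\operatorname{div}(uD\chi_R)$. After the Fourier transform in $x$, this is a scalar Volterra equation with the locally integrable kernel $|\xi|^2U$, which is uniquely solvable. Hence $\chi_Ru=Y*F_R$. For a.e.\ $(t,x)$ with $t<t_0$ and all large integers $R$,
$$
|u(t,x)|\le CR^d\exp\big(\theta_0J(R+1)-\theta J(R-|x|)\big).
$$
By Lemma \ref{rate}-$(ii)$ and $(v)$, the right-hand side tends to zero as $R\to\infty$. Thus $u=0$. \qed

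\end{document}
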